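\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gi}{\mathcal{G}^{\mathrm{inj}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gsbv}{\mathrm{GSBV}^2}
\newcommand{\eps}{\varepsilon}

\title{Brittle sheets between membranes and plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\Gamma$-limit of the Griffith energy, in finite elasticity, of a sheet of thickness $\rho$ and toughness $\kappa_\rho$, in the whole range $\rho^2\ll\kappa_\rho\ll1$ between the bending and the membrane scalings. The limit is the length of the crack, restricted to deformations that do not stretch. We also prove that global injectivity leaves this limit unchanged if and only if $\kappa_\rho/\rho\to\infty$. The main tools are: (i) the density, among short GSBV maps, of smooth isometric immersions with polygonal cuts, and (ii) a construction that lets a sheet pass through itself using cuts of arbitrarily small total length.
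\end{abstract}

\maketitle

\section{Introduction}

This paper derives a model for the tearing of thin sheets from three-dimensional finite elasticity. For elastic bodies of thickness $\rho$, $\Gamma$-convergence has produced a hierarchy of reduced theories, ordered by the energy per unit volume: membranes at order $1$ \cite{LR}, Kirchhoff plates at order $\rho^2$ \cite{FJM1}, and von K\'arm\'an type plates below \cite{FJM2}. At the orders $\rho^\beta$ with $0<\beta<5/3$, Conti and Maggi \cite{CM} found an inextensible and perfectly flexible sheet: the limit energy is zero on short maps and infinite otherwise.

In fracture mechanics, the two ends of this intermediate range have been studied. Brittle membranes were derived in \cite{BF} under $p$-growth, and by Almi, Reggiani and Solombrino \cite{ARS} under the constraint of positive determinant; see \cite{MR} for cohesive energies. The bending regime is treated in \cite{Sch} for beams and, under a regularity assumption on the defects, in \cite{SS} for plates. We know of no result in between. Yet this is where one expects the model used in the mechanics of tearing \cite{Rom}, in which the sheet cannot stretch, bends for free, and pays only for its cracks. We derive this model on the entire range.

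Let $\Sigma\subset\R^2$ be a bounded Lipschitz domain and $\Sigma_\rho:=\Sigma\times(-\frac\rho2,\frac\rho2)$. We consider
\begin{equation}\label{F}
\mathcal F_\rho(v):=\int_{\Sigma_\rho}W(\nabla v)\,dx+\kappa_\rho\HH^2(J_v),\qquad v\in\gsbv(\Sigma_\rho,\R^3),
\end{equation}
where $\kappa_\rho>0$ is the toughness and $W\colon\mathbb M^{3\times3}\to[0,+\infty]$ is a Borel function such that
\begin{itemize}
\item[($H_1$)] $W(F)\ge c\dist^2(F,SO(3))$ for every $F$, with $c>0$;
\item[($H_2$)] $W(F)\le C\dist^2(F,SO(3))$ in a neighborhood of $SO(3)$;
\item[($H_3$)] $W$ is bounded on compact subsets of $\{\det F>0\}$.
\end{itemize}
In particular, $W$ may be infinite where $\det F\le0$. Setting $y(x):=v(x_1,x_2,\rho x_3)$ and dividing by $\rho\kappa_\rho$, we obtain
\begin{equation}\label{G}
\G_\rho(y):=\frac1{\kappa_\rho}\int_{\Sigma_1}W(\nabla_\rho y)\,dx+\int_{J_y}\psi_\rho(\nu_y)\,d\HH^2,
\end{equation}
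with $\nabla_\rho y:=(\partial_1y|\partial_2y|\rho^{-1}\partial_3y)$ and $\psi_\rho(\nu):=|(\nu_1,\nu_2,\nu_3/\rho)|$. We put $\G_\rho:=+\infty$ outside $\gsbv(\Sigma_1,\R^3)$. Membranes correspond to $\kappa_\rho=1$ and plates to $\kappa_\rho=\rho^2$. We assume
\begin{equation}\label{range}
\kappa_\rho\to0\qquad\text{and}\qquad\kappa_\rho/\rho^2\to\infty,
\end{equation}
with no condition on the rates. Theorem~\ref{main1} states that $\G_\rho$ $\Gamma$-converges to
\[
\G_0(u):=\begin{cases}\HH^1(J_u)&\text{if }u\in\A,\\+\infty&\text{otherwise,}\end{cases}
\qquad
\A:=\{u\in\gsbv(\Sigma,\R^3):\nabla u^T\nabla u\le I\text{ a.e.}\}.
\]
Here maps on $\Sigma$ are identified with maps on $\Sigma_1$ that do not depend on $x_3$.

The difficulty lies in the upper bound, for two reasons. First, the approximation theorems of \cite{CT,DFP} give convergence of the gradients in $L^p$ with $p<\infty$, whereas any fixed amount of stretching costs an energy of order $1/\kappa_\rho$. Second, the crumpled configurations of \cite{CM} have energy of order $\rho^{5/3}$, which is too large in the lower part of \eqref{range}.

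For the first point we use the key idea of \cite{ARS}, which goes back to \cite{DFP}: a crack can be opened by a piecewise affine homeomorphism that is $W^{1,\infty}$-close to the identity, so that the cracked domain becomes a Lipschitz one. In \cite{ARS} this serves to preserve a rank condition. Here it preserves, up to a factor close to $1$, a pointwise bound on the gradient. For the second point we fold the sheet into an origami and cut out tiny neighborhoods of the vertices. What remains can be smoothed with no stretching at all. This gives Theorem~\ref{density}: every $u\in\A$ is approximated, together with its crack length, by $C^\infty$ isometric immersions with polygonal cuts. Each of them has elastic energy $O(\rho^2)$.

We then impose global non-interpenetration, in the form of the Ciarlet--Ne\v cas condition for cracked bodies \cite{GP}. Let $\Gi_\rho(y):=\G_\rho(y)$ if $\det\nabla y>0$ a.e.\ and $y$ is injective outside a null set, and $\Gi_\rho(y):=+\infty$ otherwise. Theorem~\ref{main2} exhibits a sharp threshold inside \eqref{range}. If $\kappa_\rho\gg\rho$, the limit is still $\G_0$, even at deformations that cross themselves. If $\kappa_\rho\lesssim\rho$, crossings have a positive cost, and the limit is infinite at some maps with $\G_0=0$. Embeddings remain free in both cases.

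Several devices are borrowed. The flattening of the jump set follows \cite{BCG}. The use of zigzags with Brehm's theorem is known from the work of Krat (see \cite{PY}) and appears also in \cite{NPP}. Rounding a fold without changing its length is part of the ridge construction of \cite{CM}. Our lower bound for crossings combines rigidity at the scale of the thickness \cite{FJM1} with a degree argument, as done for uncracked plates in \cite{OR}.

We do not treat boundary conditions, and for $\kappa_\rho\lesssim\rho$ we do not compute the exact cost of a crossing.

\section{Notations and Preliminaries}

\subsection{Notations}
We write $|E|$ for the Lebesgue measure of $E$ and $\|A\|$ for the operator norm of $A$. A map is \emph{short} if $\|\nabla u\|\le1$ a.e. A \emph{cut} is a finite union of closed segments, and a \emph{polygon} is a finite union of closed triangles. For $B\subset\R^d$, the space $\gsbv(B,\R^3)$ consists of the GSBV maps with $\nabla z\in L^2$ and $\HH^{d-1}(J_z)<\infty$; see \cite[Section 4.5]{AFP}. All $\Gamma$-limits are taken with respect to convergence in measure.

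\subsection{Piecewise Affine Isometries}

\begin{defn}
A \emph{cracked origami} is a map $u\colon P\to\R^3$, defined on a polygon $P$ containing $\overline\Sigma$ in its interior, which is an affine isometry on each open triangle of a finite triangulation of $P$. An interior edge is \emph{intact} if the two traces of $u$ agree on it, and \emph{broken} otherwise. The total length of the broken edges is $\HH^1(J_u)$.
\end{defn}

\begin{thm}[Brehm \cite{Bre}]\label{brehm}
Let $T\subset\R^2$ be a triangle. Every $1$-Lipschitz map from a finite subset of $T$ to $\R^3$ extends to a continuous map on $T$ which is an affine isometry on each piece of a finite triangulation.
\end{thm}

The next result is needed only for embeddings.

\begin{thm}[Burago--Zalgaller \cite{BZ}]\label{bz}
Let $P\subset\R^2$ be a compact polygonal surface and $u\colon P\to\R^3$ a $C^2$ embedding with $\|\nabla u\|<1$. Then $u$ is a uniform limit of continuous, injective, piecewise affine isometric maps.
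\end{thm}

\subsection{Compactness in GSBV}
We collect some standard facts; see \cite[Theorems 4.36, 5.22, 5.29 and Proposition 7.5]{AFP} and \cite[Section 2]{DFT}.

\begin{thm}\label{ambrosio}
Let $B\subset\R^d$ be open and bounded, and let $z_k\in\gsbv(B,\R^3)$ be such that $\int_B|\nabla z_k|^2dx+\HH^{d-1}(J_{z_k})$ is bounded.
\begin{itemize}
\item[(i)] If $z_k\to z$ in measure, then $z\in\gsbv(B,\R^3)$ and $\nabla z_k\rightharpoonup\nabla z$ in $L^2$. Along the sequence, $\int_{J_z}\psi(\nu_z)\,d\HH^{d-1}$ is lower semicontinuous for every norm $\psi$, and so is $\int_Bf(\nabla z)\,dx$ for every quasiconvex $f\ge0$ with quadratic growth.
\item[(ii)] If $z_k$ is bounded in $L^1$, a subsequence converges in measure.
\item[(iii)] If $B$ is a ball and $\HH^{d-1}(J_{z_k})\to0$, there are constants $c_k$ such that a subsequence of $z_k-c_k$ converges in measure to a map in $H^1(B,\R^3)$.
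\end{itemize}
\end{thm}

The following two lemmas are proved in the Appendix.

\begin{lem}\label{small}
For every $\eta\in(0,1)$ there is $\tau\in(0,1)$ such that the following holds for every $\delta>0$, every ball $B\subset\R^d$ of radius $4\delta$, and every $z\in\gsbv(B,\R^3)$.
\begin{itemize}
\item[(i)] If $d=2$, $\|\nabla z\|\le L$ with $L\in[1,2]$, and $\HH^1(J_z)\le\tau\delta$, there is an $L$-Lipschitz map $a$ with $|\{|z-a|>\eta\delta\}|\le\eta^2\delta^2$.
\item[(ii)] If $d=3$ and $\delta^{-3}\int_B\dist^2(\nabla z,SO(3))\,dx+\delta^{-2}\HH^2(J_z)\le\tau$, there is a rigid motion $a$ with $|\{|z-a|>\eta\delta\}\cup\{\|\nabla z-\nabla a\|>\eta\}|\le\eta^3\delta^3$.
\end{itemize}
\end{lem}

\begin{lem}\label{flatten}
Let $J\subset\Sigma$ be countably rectifiable with $\HH^1(J)<\infty$, and let $\eps>0$. There are a $C^1$ diffeomorphism $f$ of $\Sigma$, equal to the identity near $\partial\Sigma$, and a finite union $\Pi\subset\Sigma$ of disjoint closed segments such that
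\[
\|f-\id\|_{C^1}\le\eps,\qquad\HH^1(f(J)\setminus\Pi)\le\eps,\qquad\HH^1(\Pi)\le\HH^1(J)+\eps.
\]
\end{lem}

\section{Approximation Results with an Isometry Constraint}

In this section we prove the following density theorem.

\begin{thm}\label{density}
Let $u\in\A$.
\begin{itemize}
\item[(i)] There are cracked origamis $u_j\to u$ in measure on $\Sigma$ with $\limsup_j\HH^1(J_{u_j})\le\HH^1(J_u)$.
\item[(ii)] There are cuts $\Gamma_j$ and maps $\tilde u_j\in C^\infty(\Sigma\setminus\Gamma_j,\R^3)$, each bounded with all its derivatives, such that $\nabla\tilde u_j^T\nabla\tilde u_j=I$, $\tilde u_j\to u$ in measure, and $\limsup_j\HH^1(\Gamma_j)\le\HH^1(J_u)$.
\end{itemize}
\end{thm}

We first recall how a crack is opened.

\begin{lem}[{\cite[Lemma 3.2]{ARS}}]\label{open}
Let $\Pi\subset\Sigma$ be a finite union of disjoint closed segments and $\eta>0$. There are a finite union $\Delta\subset\Sigma$ of disjoint closed triangles and a piecewise affine homeomorphism $\Phi\colon\R^2\setminus\Pi\to\R^2\setminus\Delta$, equal to the identity outside a compact subset of $\Sigma$, with $\|\Phi-\id\|_{W^{1,\infty}}\le\eta$.
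\end{lem}

For $\Pi=[-1,1]\times\{0\}$ and $\gamma>0$ small, one can take $\Phi(x)=x+\gamma(\gamma(1-|x_1|)-x_2)^+e_2$ if $x_2>0$, and $\Phi(x)=x$ otherwise. Note that $\Sigma\setminus\Delta$ has Lipschitz boundary.

Next we glue local approximations. Let $d\in\{2,3\}$ and regard $\R^2$ as a coordinate plane of $\R^d$. For $i\in\delta\Z^2$, let $B_i\subset\R^d$ be the ball of center $i$ and radius $4\delta$, let $Q_i:=i+[-\delta,\delta]^2$, and let $\varphi_i$ be the piecewise bilinear nodal function supported in $Q_i$.

\begin{lem}\label{glue}
Let $V\subset\R^2$ be open, $L\le2$, $\eta\in(0,1)$, and let $z$ be measurable. Assume that whenever $Q_i$ meets $V$ there is an $L$-Lipschitz map $a_i\colon B_i\to\R^3$ with $|B_i\cap\{|z-a_i|>\eta\delta\}|\le\eta^d\delta^d$. Then $\hat z:=\sum_i\varphi_ia_i$ is locally $(L+C\eta)$-Lipschitz on $V$, with $C$ universal, and $|\hat z-a_i|\le6\eta\delta$ on $V\cap Q_i$.
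\end{lem}

\begin{proof}
Let $x\in V\cap Q_i\cap Q_j$. The ball of center $x$ and radius $\eta\delta$ lies in $B_i\cap B_j$ and has measure larger than $2\eta^d\delta^d$. It thus contains a point where both $a_i$ and $a_j$ are within $\eta\delta$ of $z$. Hence $|a_i(x)-a_j(x)|\le(2+2L)\eta\delta\le6\eta\delta$. Both claims follow, since $\nabla\hat z=\sum_j\varphi_j\nabla a_j+\sum_j(a_j-a_i)\otimes\nabla\varphi_j$.
\end{proof}

\begin{prop}\label{shortcut}
Let $u\in\A$. There are open sets $U_j\supset\overline\Sigma$, cuts $\Gamma_j$, and locally $L_j$-Lipschitz maps $z_j\colon U_j\setminus\Gamma_j\to\R^3$ with $L_j<1$, such that $z_j\to u$ in measure on $\Sigma$ and $\limsup_j\HH^1(\Gamma_j)\le\HH^1(J_u)$.
\end{prop}

\begin{proof}
Composing $u$ with compactly supported, smooth, $1$-Lipschitz maps equal to the identity on large balls, we may assume that $u$ is bounded. Fix $\eta>0$ small and let $\tau$ be given by Lemma~\ref{small}. Constants $C$ will not depend on $\eta$.

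\textbf{Step 1: opening the main crack.} Apply Lemma~\ref{flatten} with $J=J_u$ and $\eps=\eta\tau$, and then Lemma~\ref{open}. Since $D:=\Sigma\setminus\Delta$ has Lipschitz boundary, there is a smooth diffeomorphism $\Theta$ of $\R^2$ with $\|\Theta-\id\|_{C^1}\le\eta$ and $\Theta(\overline D)\subset D$. It is obtained by flowing for a short time along a smooth field that points transversally into $D$. On the open set $U:=\Theta^{-1}(D)\supset\overline D$ define
\[
z:=u\circ f^{-1}\circ\Phi^{-1}\circ\Theta.
\]
The jump on $\Pi$ now lies on the boundary of $U$. Therefore
\[
\|\nabla z\|\le1+C\eta,\qquad\HH^1(J_z)\le C\eta\tau.
\]

\textbf{Step 2: isolating the remaining jump.} Fix an open set $U'$ with $\overline D\subset U'\Subset U$. Take $\delta\le\eta$ so small that $B_i\subset U$ whenever $Q_i$ meets $U'$. Call such a node $i$ \emph{bad} if $\HH^1(J_z\cap B_i)>\tau\delta$. The balls have bounded overlap, so there are at most $C\eta/\delta$ bad nodes. The union $K$ of their squares $Q_i$ satisfies $\HH^1(\partial K)\le C\eta$ and $|K|\le C\eta\delta$.

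Lemmas~\ref{small}(i) and~\ref{glue} give a map $\hat z$ on $U'\setminus K$, which we extend by zero to $K$. It is locally $(1+C\eta)$-Lipschitz on $U'\setminus\partial K$, and $|\hat z-z|\le\eta\delta$ on $U'$ outside a set of measure at most $C\eta$.

\textbf{Step 3: closing the crack.} Let $\Gamma$ be the union of $\Pi$ and the closure of $\Phi^{-1}(\partial K\setminus\Delta)$. As $\Phi$ is piecewise affine, $\Gamma$ is a cut, and $\HH^1(\Gamma)\le\HH^1(J_u)+C\eta$. The map $\hat z\circ\Phi$ is defined, off $\Gamma$, on a neighborhood of $\overline\Sigma$, and is locally $(1+C\eta)$-Lipschitz there. We divide it by $1+2C\eta$.

As $\eta\to0$, the injective maps $f^{-1}\circ\Phi^{-1}\circ\Theta\circ\Phi$ tend uniformly to the identity and their Jacobians tend uniformly to $1$. Hence $z\circ\Phi\to u$ in $L^1(\Sigma)$, and $\hat z\circ\Phi\to u$ in measure.
\end{proof}

The last lemma shows that the folds of an origami can be rounded isometrically once the vertices are removed.

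\begin{lem}\label{round}
Let $u\colon P\to\R^3$ be a cracked origami, and let $N$ be a union of small open squares centered at the vertices of its triangulation. For every small $\sigma>0$ there is $\tilde u\colon P\setminus N\to\R^3$, with $|\tilde u-u|\le2\sigma$, which off the broken edges is a smooth isometric immersion with bounded derivatives. If $u$ is continuous and injective, $\tilde u$ can be chosen injective.
\end{lem}

\begin{proof}
Consider an intact edge across which $u$ is not affine. In suitable orthonormal coordinates, on the two adjacent triangles,
\[
u(s,t)=(s,c(t)),\qquad c(t)=(t\cos\theta,|t|\sin\theta),\qquad\theta\in(0,\tfrac\pi2].
\]
We look for a smooth odd function $\vartheta$ with
\[
\vartheta=\theta\ \text{ on }[1,\infty),\qquad\int_0^1\cos\vartheta\,dt=\cos\theta.
\]
If $0\le\vartheta\le\theta$ on $[0,1]$, the integral is larger than $\cos\theta$. If $\vartheta$ takes values in $[0,\theta']$ and equals $\theta'\in(\theta,\pi]$ on most of $[0,1]$, it is smaller. A convex combination of two such functions does the job. When $\theta<\frac\pi2$ we take $\theta'<\frac\pi2$.

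The curve $\tilde c(t):=c(-1)+\int_{-1}^t(\cos\vartheta,\sin\vartheta)$ is smooth, has unit speed, and equals $c$ for $|t|\ge1$. In the strip $|t|<\sigma$ we replace $u$ by $(s,\sigma\tilde c(t/\sigma))$. For small $\sigma$, outside $N$, these strips are pairwise disjoint and meet no other edge. This defines $\tilde u$.

If $u$ is continuous and injective, then $\theta<\frac\pi2$, so the first component of $\tilde c$ is strictly increasing. Suppose that $\tilde u(x)=\tilde u(x')$. Then $|u(x)-u(x')|\le4\sigma$, so $x$ and $x'$ are close, by the uniform continuity of $u^{-1}$. For small $\sigma$, both lie in a set where $\tilde u$ is a single affine isometry or a single embedded cylinder. Thus $x=x'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
Let $z,U,\Gamma,L$ be one term of the sequence in Proposition~\ref{shortcut}, and let $\eps>0$. Choose a polygon $P\subset U$ containing $\overline\Sigma$ in its interior. Triangulate it with triangles of diameter at most $\eps$, so that $\Gamma\cap P$ is a union of edges and vertices. On each closed triangle $T$ the map $z$ has an $L$-Lipschitz extension $z_T$.

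Remove from each edge two short end pieces, of total length at most $\eps$ over all edges. In each triangle the three remaining segments have mutual distance at least some $m\in(0,\eps)$. On each of these segments choose a polygonal path of unit speed within distance $(1-L)m/2$ of $z_T$. To do so, subdivide the segment finely and join consecutive values of $z_T$ by two-segment paths of the right length. If the edge is not in $\Gamma$, use the same path for both adjacent triangles.

On the union of the three segments of $T$, the resulting map is $1$-Lipschitz. Indeed, points $x,x'$ on different segments have images at distance at most $L|x-x'|+(1-L)m\le|x-x'|$. Apply Theorem~\ref{brehm} to the endpoints and breakpoints of the three paths. The extension is $1$-Lipschitz and preserves the distance between consecutive breakpoints, so it agrees with the paths. It is also within $3\eps$ of $z_T$.

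After refining the triangulation, these extensions form a cracked origami whose jump set lies in $\Gamma$ and in the end pieces. This proves (i).

For (ii), apply Lemma~\ref{round} to the maps in (i), with $\HH^1(\partial N)$ and $\sigma$ tending to zero. Set $\tilde u(x):=(x,0)$ on $N$, and add $\partial N$ to the broken edges.
\end{proof}

\begin{rem}
Apply Theorem~\ref{bz} to a small multiple of $x\mapsto(x,0)$, and then Lemma~\ref{round}. It follows that, after removing finitely many squares of arbitrarily small total perimeter, $\Sigma$ has a smooth isometric \emph{embedding} into an arbitrarily small ball.
\end{rem}

\section{Dimension Reduction for Intermediate Toughness}

\subsection{Statement of the Main Results}

\begin{thm}\label{main1}
Assume $(H_1)$, $(H_2)$ and \eqref{range}. Then $\Gamma\text{-}\lim_{\rho\to0}\G_\rho=\G_0$.
\end{thm}

We say that $u\in C^1(\Sigma,\R^3)$ has a \emph{crossing} if there are points $p_1\ne p_2$ such that $u(p_1)=u(p_2)$ and the ranges of $\nabla u(p_1)$ and $\nabla u(p_2)$ are two distinct planes.

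\begin{thm}\label{main2}
Assume $(H_1)$--$(H_3)$ and \eqref{range}. Then $\Gi_\rho$ $\Gamma$-converges to $\G_0$ if and only if $\kappa_\rho/\rho\to\infty$. Moreover:
\begin{itemize}
\item[(i)] along any sequence on which $\kappa_\rho/\rho$ is bounded, $\Gamma\text{-}\liminf\Gi_\rho$ is positive at every short $C^1$ map with a crossing, and is infinite at some Lipschitz map in $\A$;
\item[(ii)] in all cases, $\Gamma\text{-}\lim\Gi_\rho(u)=0$ if $u\in\A$ extends to a $C^2$ embedding of a neighborhood of $\overline\Sigma$.
\end{itemize}
\end{thm}

We begin with the lower bound, which is standard.

\begin{prop}\label{liminf}
Assume $(H_1)$ and $\kappa_\rho\to0$. If $y_\rho\to y$ in measure, then $\G_0(y)\le\liminf_\rho\G_\rho(y_\rho)$. Sequences with bounded energy that are bounded in $L^1$ are precompact in measure.
\end{prop}

\begin{proof}
We may pass to a subsequence that attains the liminf, and assume that the energies are bounded. By $(H_1)$, $\dist(\nabla_\rho y_\rho,SO(3))\to0$ in $L^2$. Hence $\nabla y_\rho$ is bounded and $\partial_3y_\rho\to0$ in $L^2$. Also $\HH^2(J_{y_\rho})$ is bounded, so Theorem~\ref{ambrosio} applies and gives the compactness claim.

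The set $\{A\in\mathbb M^{3\times2}:\|A\|\le1\}$ is closed and convex. Weak convergence thus yields $\|(\partial_1y|\partial_2y)\|\le1$ and $\partial_3y=0$. Since $\psi_\rho\ge\psi_{\rho'}$ for $\rho\le\rho'$,
\[
\int_{J_y}\psi_{\rho'}(\nu_y)\,d\HH^2\le\liminf_{\rho\to0}\G_\rho(y_\rho)\qquad\text{for every }\rho'>0.
\]
Letting $\rho'\to0$ gives $(\nu_y)_3=0$. So all smooth truncations of $y$ have zero distributional derivative in $x_3$, and $y\in\A$. The left-hand side then equals $\G_0(y)$.
\end{proof}

\subsection{An intermediate step: $\Gamma$-limsup inequalities on the dense classes}

\begin{prop}\label{kirch}
Assume $(H_2)$ and $\kappa_\rho/\rho^2\to\infty$. Let $\Gamma$ be a cut, and let $u$ be a smooth isometric immersion of $\Sigma\setminus\Gamma$, bounded with its derivatives. Then $\Gamma\text{-}\limsup\G_\rho(u)\le\HH^1(\Gamma)$.
\end{prop}

\begin{proof}
Let $n:=\partial_1u\wedge\partial_2u$ and
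\begin{equation}\label{ansatz}
y_\rho:=u+\rho x_3n.
\end{equation}
Then $y_\rho\to u$, and $\nabla_\rho y_\rho=(\nabla u|n)+\rho x_3(\nabla n|0)$ is within $C\rho$ of $SO(3)$. The jump set lies in $\Gamma\times(-\frac12,\frac12)$, where $\psi_\rho(\nu)=1$. Hence $\G_\rho(y_\rho)\le C\rho^2/\kappa_\rho+\HH^1(\Gamma)$.
\end{proof}

If $\kappa_\rho\gg\rho$, large strains are affordable in strips of width comparable to $\rho$. We use them to replace each fold, and each line of self-intersection, by a row of narrow bridges.

\begin{prop}\label{bridges}
Assume $(H_2)$, $(H_3)$ and $\kappa_\rho/\rho\to\infty$. For every cracked origami $u$,
\[
\Gamma\text{-}\limsup\Gi_\rho(u)\le\HH^1(J_u).
\]
\end{prop}

\begin{proof}
\textbf{Step 1: cells.} Consider the planes that contain the images of the triangles. Let $\mathcal L$ be the finite family of lines that contain the image of a side of a triangle, or are the intersection of two nonparallel such planes. Let $\Lambda$ be their union, and $\mathcal P$ the finite set of points where two of them meet. Every line of $\mathcal L$ lies in one of the planes. Hence, if it meets another of the planes transversally, it does so at a point of $\mathcal P$.

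Divide each triangle along the preimages of the lines of $\mathcal L$ contained in its image plane. We obtain closed convex \emph{cells} $F$, on which $u$ is an affine isometry $u_F$. Two coplanar images $u_F(F)$ either coincide or have disjoint interiors. There is $c>0$ such that
\begin{equation}\label{sep}
|q-q'|\ge c\dist(q,\Lambda)\qquad\text{if }q\in u_F(F),\ q'\in u_{F'}(F'),\ u_F(F)\ne u_{F'}(F').
\end{equation}
This is checked separately for equal, parallel and transversal planes.

The points of $F\cap u_F^{-1}(\mathcal P)$, called \emph{nodes}, lie on $\partial F$ and divide it into \emph{sides}. Each side is mapped onto a segment $S$ of a line of $\mathcal L$ between consecutive points of $\mathcal P$. A side is \emph{shared} if it belongs to two cells whose isometries agree on it, and \emph{free} otherwise. Free sides lie on broken edges or on $\partial P$.

Fix $\eps>0$. Let $N$ be a union of open squares centered at the nodes of all cells, with $\HH^1(\partial N)\le\eps$. The sets $u_F(F\setminus N)$ have positive distance from $\mathcal P$. Fix a unit normal to each plane, and denote by $n_F$ the one for $u_F(F)$. Finally, label the cells by distinct positive integers $k_F$.

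\textbf{Step 2: a periodic model along each segment.} Fix $S$ as above and write $\R^3=\R\times S^\perp$, with the first axis along $S$. Let $F$ have a side mapped onto $S$. Near that side there are isometric coordinates $(s,t)$, with $t\ge0$ on $F$, in which $u_F=(s,tb_F)$ for a unit vector $b_F\in S^\perp$. Consider the rays
\[
r_F(t):=tb_F+k_Fn_F,\qquad t\ge0.
\]
Two of them have different directions, or else are parallel and disjoint. So they are pairwise disjoint outside the open disc $\mathcal D\subset S^\perp$ of center $0$ and radius $R$, if $R>2+\max k_F$ is large. We use the same $R$ for all $S$.

For a free side $e$ of $F$, let $c_e$ be a smooth regular parametrization on $[0,\infty)$ of the part of $r_F$ outside $\mathcal D$, with $c_e=r_F$ on $[2R,\infty)$. Put $A_e:=\{t\ge0\}$.

For a side $e$ shared by $F_+$ and $F_-$, let $t$ be the signed distance, positive on $F_+$. Choose a smooth embedded curve $c_e\colon\R\to S^\perp$ such that:
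\begin{itemize}
\item $c_e((-1,1))\subset\mathcal D$;
\item $c_e(\{\pm t\ge1\})$ is the part of $r_{F_\pm}$ outside $\mathcal D$;
\item $c_e(t)=r_{F_\pm}(|t|)$ for $\pm t\ge2R$.
\end{itemize}
Choose pairwise disjoint closed intervals $I_e\subset(0,1)$ of positive length, one for each shared side, and put
\[
A_e:=\{|t|\ge1\}\cup\{s\in I_e+\Z\}.
\]

Set $X_e(s,t):=(s,c_e(t))$. For the sides $e$ mapped onto $S$, the closed sets $X_e(A_e)$ are pairwise disjoint. Indeed, outside $\R\times\mathcal D$ they lie over different rays, and inside they lie over different intervals $I_e+\Z$. They are periodic in $s$ and flat for large $|t|$, so their mutual distances are positive.

For shared $e$, the complement of $A_e$ is a row of open rectangles with disjoint closures. We now shrink them in the reference configuration. Take a smooth periodic vector field, supported in $\{|t|<2\}$, which on each rectangle equals minus the position vector from its center. Its flow provides a periodic diffeomorphism $\Psi_e$, equal to the identity for $|t|\ge2$, such that $\Psi_e^{-1}(\R^2\setminus A_e)$ consists of one rectangle of perimeter at most $\eps$ per period. We call these rectangles \emph{holes}. For free $e$ let $\Psi_e:=\id$.

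Let $n_e$ be the unit normal to $X_e\circ\Psi_e$ compatible with the orientation of $\Sigma$. There is $\theta\in(0,1)$ such that the maps
\begin{equation}\label{model}
X_e\circ\Psi_e+x_3n_e\qquad\text{on }\Psi_e^{-1}(A_e)\times(-\theta,\theta)
\end{equation}
are injective and, for each $S$, have pairwise disjoint images. We may also assume that their gradients lie in a compact subset of $\{\det>0\}$.

\textbf{Step 3: the recovery sequence.} Let $\ell:=\rho/\theta$. On $F\setminus N$ define
\[
m_\rho:=\begin{cases}\ell\,(X_e\circ\Psi_e)(s/\ell,t/\ell)&\text{within distance }2R\ell\text{ of a side }e\text{ of }F,\\ u_F+\ell k_Fn_F&\text{elsewhere.}\end{cases}
\]
For small $\rho$ the strips of different sides of $F$ are disjoint outside $N$. The two formulas agree for $|t|\ge2R\ell$, and $m_\rho$ is smooth across shared sides.

Let $H_\rho$ be the union of the rescaled holes. Off $N\cup H_\rho$ put $y_\rho:=m_\rho+\rho x_3n_\rho$, where $n_\rho$ is the oriented unit normal to $m_\rho$. There $|y_\rho-u|\le C\ell$. On $N\cup H_\rho$ put $y_\rho(x):=(x_1,x_2,\rho x_3)+q_0$, with a fixed vector $q_0$ so large that this part stays away from the rest.

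We claim that $y_\rho$ is injective outside a null set for small $\rho$. Suppose that two points over $x\in F$ and $x'\in F'$, both off $N\cup H_\rho$, have the same image. Then $|u_F(x)-u_{F'}(x')|\le2C\ell$. Fix a large constant $C_1$.

If $\dist(u_F(x),\Lambda)\ge C_1\ell$, both points lie outside the strips, and \eqref{sep} gives $u_F(F)=u_{F'}(F')$. Comparing heights over this plane and using $\rho<\ell$, we get $k_F=k_{F'}$. So $F=F'$ and the two points coincide.

Otherwise, $u_F(x)$ and $u_{F'}(x')$ are within $O(\ell)$ of $\Lambda$ and at a fixed distance from $\mathcal P$. A line of $\mathcal L$ meets $u_F(F\setminus N)$ only along images of sides. So, for small $\rho$, both $x$ and $x'$ are within $O(\ell)$ of sides mapped onto the same segment $S$. There $y_\rho$ is a dilation of \eqref{model}, and the points coincide by Step 2.

Outside the strips $\nabla_\rho y_\rho\in SO(3)$. The strips have area $O(\rho)$, and on them $\det\nabla_\rho y_\rho>0$ and $W(\nabla_\rho y_\rho)$ is bounded independently of $\rho$, by $(H_3)$. The jump set is vertical and lies over the broken edges, $\partial N$ and $\partial H_\rho$. Moreover $\HH^1(\partial H_\rho)\le C_u\eps$, where $C_u$ depends only on the number and the total length of the sides. Hence
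\[
\Gi_\rho(y_\rho)\le C_\eps\frac{\rho}{\kappa_\rho}+\HH^1(J_u)+(1+C_u)\eps.
\]
Since $|H_\rho|\to0$, the maps $y_\rho$ converge in measure to a map equal to $u$ off $N$. We let $\eps\to0$ and use the lower semicontinuity of the $\Gamma$-limsup.
\end{proof}

\subsection{The cost of a crossing}

\begin{prop}\label{cross}
Assume $(H_1)$, and let $\kappa_\rho\le M\rho$ along a sequence $\rho\to0$. If $u\in C^1(\Sigma,\R^3)$ is short and has a crossing, then $\Gamma\text{-}\liminf\Gi_\rho(u)\ge g_0$, where $g_0>0$ depends only on $u$, $M$ and the constant in $(H_1)$.
\end{prop}

\begin{proof}
Let $\xi$ be a unit vector common to the two tangent planes at $u(p_1)=u(p_2)$. The map
\[
H_u(x,x'):=\big(u(x)-u(x'),\,\xi\cdot u(x)\big)\in\R^4
\]
has invertible differential at $(p_1,p_2)$. Choose closed discs $D_k$ centered at $p_k$ such that $H_u$ is a diffeomorphism on $D_1\times D_2$ and the concentric discs $3D_1,3D_2$ are disjoint and contained in $\Sigma$. By degree theory, there is $r_0>0$ with the following property: if $z$ is continuous and $|z-u|\le r_0$ on $D_1\cup D_2$, then
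\begin{equation}\label{degree}
\begin{gathered}
\text{for every }|t|<r_0\text{ there are }x\in D_1,\ x'\in D_2\\
\text{with }z(x)=z(x')\text{ and }\xi\cdot z(x)=\xi\cdot u(p_1)+t.
\end{gathered}
\end{equation}
Suppose that $y_\rho\to u$ in measure and $\Gi_\rho(y_\rho)\le g_0$ along a subsequence. We derive a contradiction for small $g_0$.

\textbf{Step 1: a middle surface.} The unscaled deformation $v$ of $\Sigma_\rho$ satisfies
\[
\int_{\Sigma_\rho}\dist^2(\nabla v,SO(3))\,dx\le CM\rho^2g_0,\qquad\HH^2(J_v)\le\rho g_0.
\]
Fix a small universal $\eta\le\frac1{100}$, and let $\tau$ be given by Lemma~\ref{small}. Let $\delta:=\rho/8$, so that the three-dimensional balls $B_i$, for $i\in\delta\Z^2\cap(3D_1\cup3D_2)$, lie in $\Sigma_\rho$ when $\rho$ is small. Call $i$ \emph{bad} if the hypothesis of Lemma~\ref{small}(ii) fails for $v$ on $B_i$. There are at most $r/(2\delta)$ bad nodes, where $r:=C(1+M)g_0/\tau$.

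Let $K$ be the union of their squares $Q_i$, and let $V$ be the interior of $2D_1\cup2D_2$ minus $K$. Lemmas~\ref{small}(ii) and~\ref{glue} give rigid motions $a_i$ and a locally $2$-Lipschitz map $\hat z\colon V\to\R^3$.

\textbf{Step 2: the two sheets do not meet.} We claim that
\begin{equation}\label{disjoint}
\hat z(x)\ne\hat z(x')\qquad\text{for }x\in D_1\setminus K,\ x'\in D_2\setminus K.
\end{equation}
Let $x\in Q_i$ and let $\omega:=4\pi/3$. The ball of center $(x,0)$ and radius $\delta$ has a subset of measure at least $(\omega-\eta^3)\delta^3$ on which $|v-a_i|\le\eta\delta$ and $\det\nabla v\ge(1-\eta)^3$. This subset is mapped by $v$ into the ball of center $\hat z(x)$ and radius $(1+7\eta)\delta$. The same holds for $x'$. If $\hat z(x)=\hat z(x')$, the area formula for approximately differentiable maps and the a.e.\ injectivity of $v$ give
\[
2(1-\eta)^3(\omega-\eta^3)\le\omega(1+7\eta)^3,
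\]
which is false. This proves \eqref{disjoint}.

\textbf{Step 3: filling the gaps.} Start from the closed discs of radius $2\delta$ centered at the bad nodes. Repeatedly replace two intersecting discs by one that contains both, with radius at most the sum of the two radii. We obtain disjoint closed discs $E_j$, whose interiors cover $K$ and whose radii $r_j$ satisfy $\sum_jr_j\le r$.

For small $g_0$, a disc $E_j$ that meets $D_k$ lies in the interior of $2D_k$. In each such disc, redefine $\hat z$ by interpolating linearly along the radii between its boundary values and one fixed boundary value placed at the center. The resulting map $z$ is continuous on $D_1\cup D_2$, and
\begin{equation}\label{diam}
\operatorname{diam}z(E_j)\le2\pi r_j,\qquad|z(x)-z(x')|\le2|x-x'|+2\pi r\quad\text{for }x,x'\in D_k.
\end{equation}

Suppose that $|\hat z(x)-u(x)|>r$ at some $x\in V\cap Q_i$. Then, for small $\rho$, we have $|v-u|>r/2$ on at least half of $B_i$. Since $y_\rho\to u$ in measure, the area of the set of such $x$ tends to zero. The discs $E_j$ have total area at most $\pi r^2$. Hence, for small $\rho$, every point of $D_k$ is within $3r$ of a point of $D_k$ where $|z-u|\le r$. By \eqref{diam}, $|z-u|\le Cr\le r_0$ on $D_1\cup D_2$ if $g_0$ is small.

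So \eqref{degree} applies. By \eqref{disjoint}, for each $t$ one of the points $x,x'$ lies in some $E_j$. The sets $\xi\cdot z(E_j)$ therefore cover an interval of length $2r_0$, and \eqref{diam} gives $r_0\le\pi r$. This is impossible for small $g_0$.
\end{proof}

\subsection{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{main1}]
The lower bound is Proposition~\ref{liminf}. Let $u\in\A$ and take $\tilde u_j,\Gamma_j$ from Theorem~\ref{density}(ii). By the lower semicontinuity of the $\Gamma$-limsup and Proposition~\ref{kirch},
\[
\Gamma\text{-}\limsup_{\rho\to0}\G_\rho(u)\le\liminf_{j\to\infty}\HH^1(\Gamma_j)\le\HH^1(J_u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\kappa_\rho/\rho\to\infty$. The lower bound follows from $\Gi_\rho\ge\G_\rho$. The upper bound follows as above from Theorem~\ref{density}(i) and Proposition~\ref{bridges}. If $\kappa_\rho/\rho$ does not tend to infinity, it is bounded along a sequence, and (i) excludes $\Gamma$-convergence to $\G_0$.

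The first claim in (i) is Proposition~\ref{cross}. For the second, let $c_0\colon[0,1]\to\R^2$ be a smooth curve of unit speed with a transversal double point at interior parameters. Then $u_0(x):=(x_1,c_0(x_2))$ has a crossing in $(0,1)^2$. Let $g_0$ be the corresponding constant.

After a translation, $\Sigma$ contains $(0,\lambda)^2$ with $\lambda=2^{-k_0}$. Let $c\colon\R\to\R^2$ be a Lipschitz curve of unit speed which, on each interval $[2^{-k},2^{1-k}]$ with $k>k_0$, is a translate of $t\mapsto2^{-k}c_0(2^kt-1)$. Then $u(x):=(x_1,c(x_2))$ is Lipschitz and belongs to $\A$.

The strip $(0,\lambda)\times(2^{-k},2^{1-k})$ splits into $\lambda2^k$ squares, on each of which $u$ is a copy of $u_0$ dilated by $2^{-k}$. If we dilate the body and its image, and multiply $\kappa_\rho$ by the same factor, then $\kappa_\rho/\rho$ is unchanged and the energy \eqref{G} is multiplied by that factor. By Proposition~\ref{cross}, along any sequence converging to $u$, the liminf of the energy over each square is at least $2^{-k}g_0$. Each strip thus contributes at least $\lambda g_0$, and there are infinitely many strips.

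To prove (ii), fix $\eps>0$. The map $(1-\eps)u$ satisfies the assumptions of Theorem~\ref{bz} on a polygonal neighborhood $P$ of $\overline\Sigma$. By that theorem and Lemma~\ref{round}, there is a smooth isometric embedding $\tilde u$ of the compact set $P\setminus N$ with $|\tilde u-u|\le C\eps$ and $\HH^1(\partial N)\le\eps$. For small $\rho$, the map \eqref{ansatz} built from $\tilde u$ is injective over $P\setminus N$ and has positive Jacobian. Over $N$ we use a distant translation, as in Proposition~\ref{bridges}. The energy is at most $C_\eps\rho^2/\kappa_\rho+\eps$. We conclude by letting $\rho\to0$ and then $\eps\to0$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{small}]
By scaling we may take $\delta=1$, and in (i) we may take $L=1$ after replacing $\eta$ by $\eta/2$. If a statement fails, there are counterexamples $z_k$ with $\tau_k\to0$. By Theorem~\ref{ambrosio}, after subtracting constants and passing to a subsequence, $z_k\to a\in H^1(B,\R^3)$ in measure and $\nabla z_k\rightharpoonup\nabla a$ in $L^2$.

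In case (i), convexity gives $\|\nabla a\|\le1$. So $a$ is $1$-Lipschitz on the ball, a contradiction.

In case (ii), let $f$ be the quasiconvex envelope of $\dist^2(\cdot,SO(3))$. Recall the rigidity estimate of \cite{FJM1}: every $w\in H^1(B,\R^3)$ satisfies $\int_B|\nabla w-R|^2\le C\int_B\dist^2(\nabla w,SO(3))$ for some $R\in SO(3)$. With Jensen's inequality, it gives $f\ge c\dist^2(\cdot,SO(3))$. By lower semicontinuity $\int_Bf(\nabla a)=0$, so $a$ is a rigid motion. Since $\int_B|\nabla z_k|^2\to3|B|=\int_B|\nabla a|^2$, the gradients converge strongly. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{flatten}]
Fix $\theta>0$ small. For $\HH^1$-a.e.\ $x\in J$ there is a $C^1$ curve $\gamma$ through $x$ such that the symmetric difference $J\triangle\gamma$ has density zero at $x$. By the Vitali--Besicovitch theorem, there are finitely many disjoint closed discs $B^i\subset\Sigma$, of radii $r_i\le1$, that cover $J$ up to length $\theta$ and have the following property. In orthonormal coordinates centered at $B^i$, there is a $C^1$ function $g_i$ with $g_i(0)=0$ and $|g_i'|\le\theta^2$, whose graph $\gamma_i$ satisfies $\HH^1((J\triangle\gamma_i)\cap B^i)\le\theta r_i$.

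Let $\zeta_i$ be a cut-off function supported in the interior of $B^i$, equal to $1$ on $(1-\theta)B^i$, with $|\nabla\zeta_i|\le2/(\theta r_i)$. Set $f(x):=x-\zeta_i(x)g_i(x_1)e_2$ on $B^i$, and $f:=\id$ elsewhere. Then $\|f-\id\|_{C^1}\le C\theta$, so $f$ is a diffeomorphism of $\Sigma$. It maps the part of $\gamma_i$ over $|x_1|\le(1-2\theta)r_i$ onto a segment $\Pi_i$. With $\Pi:=\bigcup_i\Pi_i$,
\[
\HH^1(\Pi)\le2\sum_ir_i\le(1+C\theta)\HH^1(J),\qquad\HH^1(f(J)\setminus\Pi)\le C\theta\Big(1+\sum_ir_i\Big).
\]
It remains to choose $\theta$ small.
\end{proof}

\end{document}
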